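\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfD}{{\sf D}}
\newcommand{\sfS}{{\sf S}}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\entv}{{\rm Ent}_{\mm}}
\newcommand{\ent}[1]{{\rm Ent}_{\mm}(#1)}
\newcommand{\probt}[1]{\mathscr P_2(#1)}
\newcommand{\heatl}{{\sf H}}
\newcommand{\heatw}{{\mathscr H}}
\newcommand{\DD}{{\mathscr D}}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\ggamma}{\boldsymbol\gamma}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\IK}{{\rm I}_K}
\renewcommand{\d}{{\mathrm d}}
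\DeclareMathOperator{\supp}{supp}

\title{A short proof of the equivalence theorem\\ for Riemannian Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Gigli and Savar\'e on the three
equivalent definitions of $RCD(K,\infty)$ spaces. Its hard part states that the heat flow
of a $CD(K,\infty)$ space with quadratic Cheeger energy is an $\EVI_K$ gradient flow of
the entropy. We derive this directly from the definition of the Cheeger energy by
relaxation, keeping a Kantorovich potential fixed and absorbing the error of the Lipschitz
approximation into the two marginals. The argument needs no density bounds along
Wasserstein geodesics, no test plans or weak upper gradients, and no metric Brenier
theorem. It assumes no compactness, and it uses $CD(K,\infty)$ only in its weak form.
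\end{abstract}

\tableofcontents

\section{Introduction}

Lott--Villani \cite{LV} and Sturm \cite{Sturm} defined the lower Ricci bound
$CD(K,\infty)$ for a metric measure space $(X,\sfd,\mm)$ by asking that the relative
entropy $\entv$ be $K$-convex along Wasserstein geodesics. This condition admits Finsler
geometries. To exclude them, Ambrosio, Gigli and Savar\'e introduced in \cite{AGS} the
class of $RCD(K,\infty)$ spaces. Their main result \cite[Theorem~5.1]{AGS} is that, for
$(X,\sfd)$ complete and separable and $\mm\in\probt X$, three conditions are equivalent:
\begin{itemize}
\item[(i)] strong $CD(K,\infty)$, together with additivity of the $W_2$-gradient flow
$\heatw_t$ of $\entv$;
\item[(ii)] strong $CD(K,\infty)$, together with the parallelogram identity for the
Cheeger energy $\Ch$;
\item[(iii)] the length property, together with existence of $\EVI_K$ gradient flows of
$\entv$ from all initial data supported in $\supp\mm$.
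\end{itemize}
The purpose of this paper is to prove this theorem by simpler means.

The difficult implication is (ii)$\Rightarrow$(iii). Let $\varphi$ be a Kantorovich
potential from $\mu=\rho\mm$ to $\nu$. By duality, the derivative of
$\frac12W_2^2(\cdot,\nu)$ along the heat flow is $\int\varphi\,\Delta\rho\,\d\mm$. As
shown in \cite{AGS}, everything then depends on the estimate
\begin{equation}\label{eq:intro}
\ent\mu-\ent\nu+\frac K2W_2^2(\mu,\nu)\le\frac{\Ch(\varphi+\eps\rho)-\Ch(\varphi)}\eps ,
\qquad\eps>0.
\end{equation}
In \cite{AGS} this is proved by differentiating $\log\rho$ along the geodesics that carry
$\mu$ to $\nu$. Since $\rho$ is only a Sobolev function, these geodesics must form a test
plan. One therefore needs $L^\infty$ bounds on the interpolating densities, which is the
reason for the strong $CD(K,\infty)$ assumption. One also needs the equality of relaxed
and weak upper gradients and the metric Brenier theorem, both from \cite{AGScalc}, and
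then a comparison of horizontal and vertical derivatives of Sobolev functions, with a
chain rule for the latter. Ambrosio, Gigli, Mondino and Rajala \cite{AGMR} reduced the
assumption to $CD(K,\infty)$ and allowed $\sigma$-finite measures, constructing geodesics
with bounded densities by the method of \cite{Rajala}. To our knowledge, all later proofs
and variants keep this scheme: see \cite{AGScpt} for the compact case, \cite{EKS,AMS} for
dimensional versions, \cite{ANRV} for a recent local one, and the survey \cite{Gigli23}.

Our proof never differentiates a Sobolev function along a curve. If $\rho$ is Lipschitz, a
pointwise computation along single geodesics gives \eqref{eq:intro} with
$\frac12\int|\nabla(\varphi+\eps\rho)|^2\,\d\mm$ in place of $\Ch(\varphi+\eps\rho)$,
where $|\nabla\cdot|$ is the slope. To relax this inequality, take Lipschitz functions
$g_n$ that realize the Cheeger energy of the \emph{sum} $\varphi+\eps\rho$, and define new
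densities, up to truncation and normalization, by
\[
\varphi+\eps\rho_n=g_n .
\]
Now multiply an optimal plan from $\mu$ to $\nu$ by $\rho_n(x)/\rho(x)$. The result is an
optimal plan from $\rho_n\mm$ to a measure $\nu_n$ close to $\nu$, and its Kantorovich
potential is still $\varphi$. So the Lipschitz inequality for $(\rho_n\mm,\nu_n)$ contains
exactly $\int|\nabla g_n|^2\,\d\mm$, and \eqref{eq:intro} follows in the limit.

This relaxation step is the new point, and it replaces all the tools listed above. It also
gives, for $\mm\in\probt X$, the improvement of \cite{AGMR} from strong $CD(K,\infty)$ to
$CD(K,\infty)$; we do not treat $\sigma$-finite measures. Several other ideas are
borrowed. Reweighting a plan by a function of its first variable appears in \cite{Sturm},
and was used in \cite{Gigli10} to study the slope of the entropy. Lemma~\ref{le:lip} is a
pointwise form of the horizontal--vertical comparison of \cite[Section~4.2]{AGS}, and is
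close to the proof of the HWI inequality in \cite{LV}. Lemma~\ref{le:ell} is an elementary
substitute for \cite[Lemma~10.1]{AGScalc}, based on a monotonicity familiar from the
Hopf--Lax semigroup \cite[Section~3]{AGScalc}. For the two easier implications we follow
\cite{AGS} and Daneri--Savar\'e \cite{DS}, with some shortcuts.

Besides textbook material we quote two results, both of which are also inputs of
\cite{AGS}. One is the list of basic properties of $\EVI_K$ flows in metric spaces. The
other is the theorem of \cite{AGScalc} that defines the flow $\heatw_t$ in (i) and
identifies it with the $L^2$ heat flow. The latter is not used in our proof of
(ii)$\Rightarrow$(iii).

Section~\ref{sec:prel} fixes the notation and states the quoted results.
Section~\ref{sec:key} contains the two derivative estimates, and Section~\ref{sec:main}
the statement and the proof of the equivalence theorem.

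\section{Preliminaries}\label{sec:prel}

\subsection{Metric and measure theoretic notation}

Throughout, $(X,\sfd)$ is a complete separable metric space, $K\in\R$, and $\mm$ belongs
to the set $\probt X$ of Borel probability measures with finite second moment. We write
$L^p$ for $L^p(X,\mm)$. The slope of $f:X\to\R$ is
\[
|\nabla f|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sfd(x,y)},
\]
with value $0$ at isolated points. It is Borel for continuous $f$, it is subadditive in
$f$, and it does not increase when $f$ is composed with a $1$-Lipschitz real function.

Geodesics are minimizing, have constant speed, and are parametrized on $[0,1]$; we set
$\e_s(\gamma):=\gamma_s$. A complete metric space is a length space if and only if any two
of its points have approximate midpoints \cite[Section~2.4]{BBI}. We call $(X,\sfd,\mm)$ a
length space if $\supp\mm$ is one.

For probability measures $\sigma,\mu$ we put $\Ent_\mu(\sigma):=\int f\log f\,\d\mu$ if
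$\sigma=f\mu$, and $\Ent_\mu(\sigma):=+\infty$ if $\sigma\not\ll\mu$. By Jensen's
inequality, this quantity is nonnegative and does not increase when both measures are
pushed forward by the same map. The functional $\entv$ is convex and has weakly compact
sublevels. We set $D(\entv):=\{\mu\in\probt X:\ent\mu<\infty\}$. From the definition,
\begin{equation}\label{eq:change}
\ent\sigma=\Ent_\mu(\sigma)+\int\log\rho\,\d\sigma
\qquad\text{if }\mu=\rho\mm,\ \sigma\ll\mu,\ \log\rho\in L^1(\sigma).
\end{equation}
A Borel probability density $\rho$ is called \emph{regular} if $a\le\rho\le b$ for some
constants $a,b\in(0,\infty)$.

\subsection{Optimal transport and Kantorovich potentials}\label{sub:ot}

The facts in this subsection are standard; see \cite{AG,AGSbook,Villani}. The space
\[
\probt{X,\mm}:=\{\mu\in\probt X:\supp\mu\subset\supp\mm\}
\]
is complete for the Wasserstein distance $W_2$, and it is a length space if $\supp\mm$ is.
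Finitely supported measures are dense in it, hence so are measures with regular density.
The function $W_2^2$ is jointly convex and weakly lower semicontinuous. If uniformly
bounded probability densities converge in $L^1$, then the corresponding measures converge
in $W_2$ and their entropies converge.

A probability measure $\ppi$ on the geodesics of $X$ is an \emph{optimal geodesic plan} if
$(\e_0,\e_1)_\sharp\ppi$ is an optimal plan between measures in $\probt X$. The geodesics
of $\probt X$ are exactly the curves $s\mapsto(\e_s)_\sharp\ppi$ induced by such plans
\cite{Lisini}, \cite[Theorem~2.10]{AG}. A plan bounded by a multiple of an optimal plan is
optimal between its own marginals \cite[Theorem~4.6]{Villani}.

Let $\mu,\nu\in\probt X$ with $S:=\supp\nu$ bounded. Put $c:=\sfd^2/2$ and
$\sfD(x):=\sup_{y\in S}\sfd(x,y)$, so that $\sfD$ is $1$-Lipschitz and belongs to $L^2$.
Kantorovich duality gives a Borel function $\psi:S\to\R\cup\{-\infty\}$ in $L^1(\nu)$ such
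that, setting
\begin{equation}\label{eq:pot}
\varphi(x):=\inf_{y\in S}\big(c(x,y)-\psi(y)\big),\qquad
\Gamma:=\{(x,y)\in X\times S:\varphi(x)+\psi(y)=c(x,y)\},
\end{equation}
every optimal plan from $\mu$ to $\nu$ is concentrated on $\Gamma$. As $\varphi$ is finite
somewhere and $S$ is bounded, $\psi$ is bounded above, and we normalize it by
$\sup\psi=0$. By a \emph{potential from $\mu$ to $\nu$} we always mean a function
$\varphi$ of this form. From \eqref{eq:pot} we read off
\begin{equation}\label{eq:potbounds}
\tfrac12{\rm dist}^2(\cdot,S)\le\varphi\le\tfrac12\sfD^2,\qquad
|\varphi(x)-\varphi(x')|\le\tfrac12\big(\sfD(x)+\sfD(x')\big)\sfd(x,x').
\end{equation}
In particular $\varphi\in L^1$ and $|\nabla\varphi|\le\sfD$. Since the sets
$\{\varphi<N\}$ are bounded, the truncations $\varphi^N:=\min\{\varphi,N\}$ are Lipschitz
on $X$.

If $\mu',\nu'\in\probt X$ and $\nu'\le C\nu$ for some $C$, integrating
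$\varphi(x)+\psi(y)\le c(x,y)$ gives
\begin{equation}\label{eq:dual}
\int\varphi\,\d\mu'+\int\psi\,\d\nu'\le\tfrac12W_2^2(\mu',\nu').
\end{equation}
If some plan from $\mu'$ to $\nu'$ is concentrated on $\Gamma$, then equality holds in
\eqref{eq:dual}, and the optimal plans from $\mu'$ to $\nu'$ are exactly those
concentrated on $\Gamma$.

\subsection{Cheeger's energy and the heat flow}\label{sub:heat}

As in \cite[(1.1)]{AGS}, for $f\in L^2$ we set
\begin{equation}\label{eq:ch}
\Ch(f):=\inf\Big\{\liminf_{n\to\infty}\frac12\int|\nabla f_n|^2\,\d\mm:\
f_n\text{ Lipschitz},\ f_n\to f\text{ in }L^2\Big\}.
\end{equation}
The infimum is attained, by a diagonal argument. The equivalent description of $\Ch$ by
weak upper gradients \cite[Theorem~6.2]{AGScalc} will play no role.

The functional $\Ch$ is convex, lower semicontinuous and densely defined. It does not
increase under composition with $1$-Lipschitz real functions, and
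$\Ch(\lambda f+r)=\lambda^2\Ch(f)$ for $\lambda,r\in\R$. By the Hilbertian theory
\cite{Brezis}, its gradient flow $\heatl_t$ is a continuous semigroup of contractions of
$L^2$, and
\begin{equation}\label{eq:brezis}
\heatl_t(\lambda f+r)=\lambda\heatl_tf+r,\qquad
\Ch(f)=\int_0^\infty\Big\|\frac{\d}{\d t}\heatl_tf\Big\|_2^2\,\d t\in[0,\infty]
\qquad\text{for }f\in L^2.
\end{equation}

We say that $\Ch$ is \emph{quadratic} if $\Ch(f+g)+\Ch(f-g)=2\Ch(f)+2\Ch(g)$ on $L^2$. In
this case $2\Ch$ is a Dirichlet form, so $\heatl_t$ is linear, self-adjoint and positivity
preserving \cite[Sections~1.3--1.4]{FOT}. It fixes constants, hence it preserves integrals
and upper and lower bounds. By Jensen's inequality, $t\mapsto\ent{(\heatl_t\rho)\mm}$ is
nonincreasing for regular $\rho$. The generator $\Delta$ of $\heatl_t$ satisfies
\begin{equation}\label{eq:expand}
\Ch(g+\eps f)=\Ch(g)-\eps\int g\,\Delta f\,\d\mm+\eps^2\Ch(f)
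\qquad\text{if }f\in D(\Delta),\ \Ch(g)<\infty .
\end{equation}

Still assuming that $\Ch$ is quadratic, we shall use the class of initial data
\[
\DD:=\{\rho\in D(\Delta):\ \rho\text{ is a regular density and }\Delta\rho\in L^\infty\}.
\]
It is invariant under $\heatl_t$. Every regular density $\rho$ is the $L^2$ limit, as
$h\downarrow0$, of the uniformly bounded densities $h^{-1}\int_0^h\heatl_r\rho\,\d r$.
These belong to $\DD$, because their Laplacian is $(\heatl_h\rho-\rho)/h$. Hence
$\{\rho\mm:\rho\in\DD\}$ is dense in $\probt{X,\mm}$, and the linear span of $\DD$ is
dense in $L^2$.

\subsection{The $CD(K,\infty)$ condition and gradient flows of the entropy}

\begin{definition}[$CD(K,\infty)$ and strong $CD(K,\infty)$]
The space $(X,\sfd,\mm)$ is $CD(K,\infty)$ if any $\mu_0,\mu_1\in D(\entv)$ are joined by
a geodesic $\mu_s=(\e_s)_\sharp\ppi$, with $\ppi$ an optimal geodesic plan, such that
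\begin{equation}\label{eq:cd}
\ent{\mu_s}\le(1-s)\ent{\mu_0}+s\,\ent{\mu_1}-\frac K2s(1-s)W_2^2(\mu_0,\mu_1)
\qquad\forall s\in[0,1].
\end{equation}
It is strong $CD(K,\infty)$ if $\ppi$ can be chosen so that the same inequality holds for
the curve $s\mapsto(\e_s)_\sharp(F\ppi)$, whenever $F\ge0$ is bounded and Borel with
$\int F\,\d\ppi=1$.
\end{definition}

A \emph{metric gradient flow} of $\entv$ is a locally absolutely continuous curve
$(\mu_t)_{t\ge0}$ in $D(\entv)$ such that
\[
\ent{\mu_0}=\ent{\mu_t}+\frac12\int_0^t\big(|\dot\mu_r|^2+|\nabla^-\entv|^2(\mu_r)\big)\,\d r
\qquad\forall t\ge0,
\]
where $|\dot\mu_r|$ is the metric speed and $|\nabla^-\entv|$ the descending slope for
$W_2$.

\begin{theorem}[{\cite[Theorem~9.3]{AGScalc}}]\label{thm:ident}
In a $CD(K,\infty)$ space, exactly one metric gradient flow $t\mapsto\heatw_t(\mu)$ of
$\entv$ starts from each $\mu\in D(\entv)$. If $\mu=\rho\mm$ with $\rho\in L^2$, then
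$\heatw_t(\mu)=(\heatl_t\rho)\mm$.
\end{theorem}

\begin{definition}[$\EVI_K$ gradient flows]
A continuous curve $(\mu_t)_{t\ge0}$ in $\probt{X,\mm}$ is an $\EVI_K$ gradient flow of
$\entv$ starting from $\mu_0$ if on $(0,\infty)$ it is locally absolutely continuous with
values in $D(\entv)$, and for every $\nu\in D(\entv)$
\begin{equation}\label{eq:evi}
\frac{\d}{\d t}\frac12W_2^2(\mu_t,\nu)+\frac K2W_2^2(\mu_t,\nu)\le\ent\nu-\ent{\mu_t}
\qquad\text{for a.e. }t>0.
\end{equation}
\end{definition}

The next facts hold for lower semicontinuous functionals on arbitrary metric spaces; see
\cite[Theorems~3.3 and~3.5]{MS}, and also \cite[Chapter~4]{AGSbook} and
\cite[Proposition~3.1]{DS}. We write $\IK(t):=\int_0^t\e^{Kr}\,\d r$.

\begin{proposition}[Basic properties of $\EVI_K$ flows]\label{prop:evi}\
\begin{itemize}
\item[(a)] A continuous curve $(\mu_t)_{t\ge0}$ in $\probt{X,\mm}$ is an $\EVI_K$ gradient
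flow if and only if, for all $\nu\in D(\entv)$ and $0\le s<t$,
\begin{equation}\label{eq:eviint}
\frac{\e^{K(t-s)}}2W_2^2(\mu_t,\nu)-\frac12W_2^2(\mu_s,\nu)\le
\IK(t-s)\big(\ent\nu-\ent{\mu_t}\big).
\end{equation}
\item[(b)] Two $\EVI_K$ gradient flows satisfy
$W_2(\mu_t,\mu_t')\le\e^{-Kt}W_2(\mu_0,\mu_0')$.
\item[(c)] An $\EVI_K$ gradient flow starting in $D(\entv)$ is a metric gradient flow.
\end{itemize}
\end{proposition}

\section{Key formulas}\label{sec:key}

In this section $\nu$ is a probability measure with bounded density and bounded support
$S$. The functions $c$ and $\sfD$ are those of Section~\ref{sub:ot}.

\subsection{The squared Wasserstein distance along the heat flow}

This is the duality argument of \cite[Section~4.1]{AGS}. Working in $\DD$ removes the
integrability issues, and we do not need to know beforehand that the flow is absolutely
continuous for $W_2$.

\begin{proposition}[Derivative of the squared distance]\label{prop:derw}
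Let $\Ch$ be quadratic, $\rho\in\DD$ and $\rho_t:=\heatl_t\rho$, and let $\varphi_t$ be a
potential from $\rho_t\mm$ to $\nu$. Then $w(t):=\frac12W_2^2(\rho_t\mm,\nu)$ is Lipschitz
on $[0,\infty)$, and
\[
w'(t)\le\int\varphi_t\,\Delta\rho_t\,\d\mm\qquad\text{for a.e. }t>0 .
\]
\end{proposition}

\begin{proof}
The curve $t\mapsto\rho_t$ is $C^1$ in $L^2$, with derivative
$\Delta\rho_t=\heatl_t\Delta\rho$. Hence $|\rho_t-\rho_s|\le|t-s|\,\|\Delta\rho\|_\infty$.
Inequality \eqref{eq:dual} for $\varphi_t$ holds at $(\rho_s\mm,\nu)$, with equality when
$s=t$. Together with \eqref{eq:potbounds}, this gives
\[
w(t)-w(s)\le\int\varphi_t(\rho_t-\rho_s)\,\d\mm
\le\tfrac12|t-s|\,\|\Delta\rho\|_\infty\|\sfD\|_2^2\qquad\forall s,t\ge0,
\]
so $w$ is Lipschitz. Divide the first inequality by $t-s>0$ and let $s\uparrow t$. The
difference quotients of $\rho_t$ are uniformly bounded and converge in $L^2$, and
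$\varphi_t\in L^1$, so we can pass to the limit in the integral.
\end{proof}

\subsection{The entropy along a geodesic}

Fix $\mu=\rho\mm$ with $\rho$ regular, and a potential $\varphi$ from $\mu$ to $\nu$, with
$\psi$ and $\Gamma$ as in \eqref{eq:pot}. For $\mu',\nu'\in D(\entv)$ we abbreviate
\[
A(\mu',\nu'):=\ent{\mu'}-\ent{\nu'}+\frac K2W_2^2(\mu',\nu').
\]
We first bound the energy of $\varphi$ in terms of the transport distance.

\begin{lemma}[Energy of the potential]\label{le:ell}
There is a Borel function $\ell$ with $0\le\ell\le\sfD$ such that
\[
\ell(x)\le\sfd(x,y)\quad\forall(x,y)\in\Gamma,\qquad\qquad
2\Ch(\varphi^N)\le\int\ell^2\,\d\mm\quad\forall N.
\]
\end{lemma}

\begin{proof}
For $k\ge1$ let $\lambda_k:=1+1/k$, and define
\[
\varphi_k(x):=\inf_{z\in S}\big(\lambda_kc(x,z)-\psi(z)\big),\qquad
\ell:=\limsup_{k\to\infty}|\nabla\varphi_k| .
\]
Then $\varphi\le\varphi_k\le\varphi+\sfD^2/(2k)$. As in \eqref{eq:potbounds},
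$|\nabla\varphi_k|\le\lambda_k\sfD$ and $\min\{\varphi_k,N\}$ is Lipschitz. These
truncations converge to $\varphi^N$ in $L^2$, so \eqref{eq:ch} and Fatou's lemma, with
majorant $4\sfD^2$, give the second claim.

Now fix $(x,y)\in\Gamma$ and $k$. Since $\varphi_k(x)\le\varphi(x)+c(x,y)/k$, for all
$z\in S$ we have
\[
\lambda_kc(x,z)-\psi(z)\ge\varphi(x)+\frac{c(x,z)}k\ge\varphi_k(x)+\frac{c(x,z)-c(x,y)}k .
\]
Thus every minimizing sequence $(z_j)$ for $\varphi_k(x)$ satisfies
$\limsup_j\sfd(x,z_j)\le\sfd(x,y)$. Let $x_j\to x$ with $r_j:=\sfd(x_j,x)>0$. Choose
$z_j\in S$ that attains, up to an error $r_j^2$, the smaller of the two infima
$\varphi_k(x)$ and $\varphi_k(x_j)$. Using $z_j$ as a competitor in the other one, we get
\[
|\varphi_k(x_j)-\varphi_k(x)|\le\lambda_k|c(x_j,z_j)-c(x,z_j)|+r_j^2
\le\lambda_kr_j\big(\sfd(x,z_j)+r_j\big)+r_j^2 .
\]
Moreover $(z_j)$ is minimizing for $\varphi_k(x)$, because $c(x_j,\cdot)\to c(x,\cdot)$
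uniformly on $S$. Therefore $|\nabla\varphi_k|(x)\le\lambda_k\sfd(x,y)$, and the first
claim follows.
\end{proof}

\begin{lemma}[Lipschitz densities]\label{le:lip}
Let $(X,\sfd,\mm)$ be $CD(K,\infty)$. Let $\mu'=u\mm$ with $u$ a Lipschitz regular
density, let $\nu'\le C\nu$ be a probability measure, and suppose that some plan from
$\mu'$ to $\nu'$ is concentrated on $\Gamma$. Then
\begin{equation}\label{eq:lip}
2\eps A(\mu',\nu')\le\int\big(|\nabla(\varphi+\eps u)|^2-\ell^2\big)\,\d\mm
\qquad\forall\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_s=(\e_s)_\sharp\ppi$ be a geodesic from $\mu'$ to $\nu'$ satisfying
\eqref{eq:cd}. By \eqref{eq:change} we have $\ent{\mu_s}\ge\int\log u\,\d\mu_s$, with
equality at $s=0$. Hence
\begin{equation}\label{eq:lip1}
A(\mu',\nu')\le\limsup_{s\downarrow0}\frac{\ent{\mu_0}-\ent{\mu_s}}s
\le\limsup_{s\downarrow0}\int\frac{\log u(\gamma_0)-\log u(\gamma_s)}s\,\d\ppi(\gamma).
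\end{equation}
The plan $(\e_0,\e_1)_\sharp\ppi$ is optimal, so $(\gamma_0,\gamma_1)\in\Gamma$ for
$\ppi$-a.e.\ $\gamma$. Fix such a geodesic, and put $L:=\sfd(\gamma_0,\gamma_1)$ and
$g:=\varphi+\eps u$. By \eqref{eq:pot},
\[
\varphi(\gamma_0)-\varphi(\gamma_s)\ge c(\gamma_0,\gamma_1)-c(\gamma_s,\gamma_1)
=(s-s^2/2)L^2 .
\]
Subtracting this from $g(\gamma_0)-g(\gamma_s)\le sL|\nabla g|(\gamma_0)+o(s)$, we obtain
\[
\eps\limsup_{s\downarrow0}\frac{u(\gamma_0)-u(\gamma_s)}s
\le L|\nabla g|(\gamma_0)-L^2\le\frac{|\nabla g|^2(\gamma_0)-L^2}2 .
\]
Since $L\ge\ell(\gamma_0)$, it follows that
\[
\limsup_{s\downarrow0}\frac{\log u(\gamma_0)-\log u(\gamma_s)}s
\le\frac{|\nabla g|^2(\gamma_0)-\ell^2(\gamma_0)}{2\eps\,u(\gamma_0)} .
\]
The integrands in \eqref{eq:lip1} are dominated by
${\rm Lip}(\log u)\,\sfd(\gamma_0,\gamma_1)\in L^1(\ppi)$. Fatou's lemma and
$(\e_0)_\sharp\ppi=u\mm$ now give \eqref{eq:lip}.
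\end{proof}

We can now relax \eqref{eq:lip}. The truncations $\varphi^N$ appear only because $\varphi$
need not be Lipschitz, or in $L^2$, when $X$ is unbounded.

\begin{theorem}[Derivative of the entropy]\label{thm:derent}
Let $(X,\sfd,\mm)$ be $CD(K,\infty)$, and let $\mu=\rho\mm$, $\nu$, $\varphi$ be as above,
with $\Ch(\rho)<\infty$. Then
\begin{equation}\label{eq:key}
A(\mu,\nu)\le\liminf_{N\to\infty}\frac{\Ch(\varphi^N+\eps\rho)-\Ch(\varphi^N)}\eps
\qquad\forall\eps>0 .
\end{equation}
In particular, if $\Ch$ is quadratic and $\rho\in\DD$, then
\begin{equation}\label{eq:keyquad}
A(\mu,\nu)\le-\int\varphi\,\Delta\rho\,\d\mm .
\end{equation}
\end{theorem}

\begin{proof}
Let $0<a\le\rho\le b$, and fix $\eps$ and $N$. By \eqref{eq:ch} there are Lipschitz
functions $g_n$ converging to $\varphi^N+\eps\rho$ in $L^2$ and $\mm$-a.e., with
$\int|\nabla g_n|^2\,\d\mm\to2\Ch(\varphi^N+\eps\rho)$. Define
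\[
v_n:=\frac{g_n-\varphi^N}\eps,\qquad u_n:=\min\{\max\{v_n,a/2\},2b\},\qquad
Z_n:=\int u_n\,\d\mm .
\]
The functions $v_n$ and $u_n$ are Lipschitz and converge to $\rho$ $\mm$-a.e., and
$Z_n\to1$.

Let $\ggamma$ be an optimal plan from $\mu$ to $\nu$, and set
\[
\ggamma_n:=\frac{u_n(x)}{Z_n\,\rho(x)}\,\ggamma .
\]
This plan is concentrated on $\Gamma$. Its first marginal is $\mu_n:=Z_n^{-1}u_n\mm$; let
$\nu_n$ be the second one. The weights $u_n/(Z_n\rho)$ are bounded by a constant $C$ and
tend to $1$ a.e., so $\nu_n\le C\nu$ and $\ggamma_n\to\ggamma$ in total variation. Thus
the densities of $\mu_n$ and $\nu_n$ are uniformly bounded and converge in $L^1$ to those
of $\mu$ and $\nu$, and therefore $A(\mu_n,\nu_n)\to A(\mu,\nu)$. Lemma~\ref{le:lip}, with
$\eps Z_n$ in place of $\eps$, gives
\begin{equation}\label{eq:rel1}
2\eps Z_n\,A(\mu_n,\nu_n)\le\int|\nabla(\varphi+\eps u_n)|^2\,\d\mm-\int\ell^2\,\d\mm .
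\end{equation}

On the open set $U_n:=\{a/2<v_n<2b\}\cap\{\varphi<N\}$ we have $\varphi+\eps u_n=g_n$. At
every point of $X$ we have
$|\nabla(\varphi+\eps u_n)|\le|\nabla\varphi|+\eps|\nabla v_n|\le|\nabla g_n|+2\sfD$.
Hence
\[
|\nabla(\varphi+\eps u_n)|\le|\nabla g_n|+2\sfD\,\chi_{X\setminus U_n}.
\]
Since $\chi_{X\setminus U_n}\to\chi_{\{\varphi\ge N\}}$ $\mm$-a.e., the $L^2$ norm of the
last term tends to $\delta_N:=2\|\sfD\chi_{\{\varphi\ge N\}}\|_2$. Letting $n\to\infty$ in
\eqref{eq:rel1} and using Lemma~\ref{le:ell}, we find
\[
2\eps A(\mu,\nu)\le\Big(\sqrt{2\Ch(\varphi^N+\eps\rho)}+\delta_N\Big)^2-2\Ch(\varphi^N).
\]
As $N\to\infty$ we have $\delta_N\to0$, while the square root stays below
$\|\sfD\|_2+\eps\sqrt{2\Ch(\rho)}$. This proves \eqref{eq:key}.

If $\Ch$ is quadratic and $\rho\in\DD$, then by \eqref{eq:expand} the quotient in
\eqref{eq:key} equals $-\int\varphi^N\Delta\rho\,\d\mm+\eps\Ch(\rho)$. Since
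$\varphi^N\to\varphi$ in $L^1$ and $\Delta\rho\in L^\infty$, we get \eqref{eq:keyquad} by
letting $N\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\section{Riemannian Ricci bounds: the equivalence theorem}\label{sec:main}

The flow $\heatw_t$ is called \emph{additive} if
\begin{equation}\label{eq:add}
\heatw_t((1-\lambda)\mu^0+\lambda\mu^1)=(1-\lambda)\heatw_t(\mu^0)+\lambda\heatw_t(\mu^1)
\qquad\forall\lambda\in[0,1],\ t\ge0 .
\end{equation}
A priori $\heatw_t$ is defined only on $D(\entv)$, so in (i) below we assume
\eqref{eq:add} only for $\mu^0,\mu^1\in D(\entv)$. Additivity on all of $\probt{X,\mm}$ is
part of the conclusion.

\begin{theorem}[Equivalent definitions of $RCD(K,\infty)$]\label{thm:main}
Let $(X,\sfd)$ be complete and separable, $\mm\in\probt X$ and $K\in\R$. The following are
equivalent.
\begin{itemize}
\item[(i)] The space is strong $CD(K,\infty)$ and $\heatw_t$ is additive.
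\item[(ii)] The space is strong $CD(K,\infty)$ and $\Ch$ is quadratic.
\item[(iii)] The space is a length space, and an $\EVI_K$ gradient flow of $\entv$ starts
from every $\mu\in\probt{X,\mm}$.
\end{itemize}
The equivalence persists if the word ``strong'' is deleted in (i) or (ii). Under these
conditions, the $\EVI_K$ flows extend $\heatw_t$ to an additive semigroup on
$\probt{X,\mm}$, and
\begin{equation}\label{eq:kernel}
(\heatl_tf)\mm=\int f(x)\,\heatw_t(\delta_x)\,\d\mm(x)\qquad\forall f\in L^2,\ t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
The arguments for the first two implications use only $CD(K,\infty)$, and the third yields
strong $CD(K,\infty)$. So both versions of the statement are proved at once.

\medskip\noindent
(i)$\Rightarrow$(ii). By Theorem~\ref{thm:ident}, $\heatl_t$ preserves convex combinations
of regular densities. By the first identity in \eqref{eq:brezis}, it is then additive on
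positive multiples of regular densities and, after subtracting constants, on all bounded
functions. Being continuous and homogeneous, it is linear on $L^2$. The second identity in
\eqref{eq:brezis} now transfers the parallelogram identity from $\|\cdot\|_2^2$ to $\Ch$.

\medskip\noindent
(ii)$\Rightarrow$(iii). Let $x,y\in\supp\mm$ and $r>0$, and apply \eqref{eq:cd} to the
normalized restrictions of $\mm$ to $B_r(x)$ and $B_r(y)$. Since $\mu_{1/2}\ll\mm$, some
geodesic from $B_r(x)$ to $B_r(y)$ has its midpoint in $\supp\mm$. So $\supp\mm$ has
approximate midpoints and is a length space.

Let $\rho\in\DD$ and $\mu_t:=(\heatl_t\rho)\mm$. This is a continuous curve in
$\probt{X,\mm}$, with densities in $\DD$. Let $\nu$ have bounded density and bounded
support. By Proposition~\ref{prop:derw} and by \eqref{eq:keyquad} applied to $\mu_t$, the
Lipschitz function $w(t)=\frac12W_2^2(\mu_t,\nu)$ satisfies $w'(t)\le-A(\mu_t,\nu)$, that
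is,
\[
w'(t)+Kw(t)\le\ent\nu-\ent{\mu_t}\qquad\text{for a.e. }t>0 .
\]
Multiply by $\e^{Kt}$ and integrate. Since $\ent{\mu_t}$ is nonincreasing, we obtain
\eqref{eq:eviint}. A general $\nu=f\mm\in D(\entv)$ is the limit, in $W_2$ and in entropy,
of the normalizations of $\min\{f,n\}\chi_{B_n(x_0)}\mm$. So \eqref{eq:eviint} holds for
all $\nu\in D(\entv)$, and $(\mu_t)$ is an $\EVI_K$ gradient flow by
Proposition~\ref{prop:evi}(a).

Given $\mu\in\probt{X,\mm}$, choose $\rho^n\in\DD$ with $\rho^n\mm\to\mu$. By
Proposition~\ref{prop:evi}(b), the corresponding flows converge locally uniformly on
$[0,\infty)$ to a continuous curve starting from $\mu$. This curve satisfies
\eqref{eq:eviint} because $\entv$ is lower semicontinuous, so it is an $\EVI_K$ gradient
flow.

\medskip\noindent
(iii)$\Rightarrow$(i). Write $\sfS_t\mu$ for the $\EVI_K$ flow starting from $\mu$. We
begin with convexity, using the computation of \cite[Theorem~3.2]{DS}. Fix
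$\mu_0,\mu_1\in D(\entv)$ and $s\in(0,1)$, let $B$ be the right hand side of
\eqref{eq:cd}, and put
\[
Q(\sigma):=(1-s)W_2^2(\sigma,\mu_0)+sW_2^2(\sigma,\mu_1)-s(1-s)W_2^2(\mu_0,\mu_1).
\]
The triangle inequality gives $Q\ge0$. Write \eqref{eq:eviint} on the interval $[0,t]$ for
$\nu=\mu_0$ and $\nu=\mu_1$, and add with weights $1-s$ and $s$. Since
$\e^{Kt}-1=K\IK(t)$, the result is
\begin{equation}\label{eq:ds}
\frac{\e^{Kt}}2Q(\sfS_t\sigma)+\IK(t)\,\ent{\sfS_t\sigma}\le\frac12Q(\sigma)+\IK(t)B
\qquad\forall\sigma\in\probt{X,\mm},\ t>0 .
\end{equation}
If $Q(\sigma)=0$, dividing by $\IK(t)$ and letting $t\downarrow0$ gives $\ent\sigma\le B$.
Thus \eqref{eq:cd} holds along \emph{every} geodesic of $\probt{X,\mm}$ with endpoints in
$D(\entv)$.

To see that such geodesics exist, take $s=1/2$. As $\probt{X,\mm}$ is a length space, it
contains measures $\sigma_t$ with $Q(\sigma_t)\le t^2$. Both terms on the left of
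\eqref{eq:ds} are nonnegative, so as $t\downarrow0$ we have $Q(\sfS_t\sigma_t)\to0$ while
$\ent{\sfS_t\sigma_t}$ stays bounded. Hence $\sfS_t\sigma_t$ has a weak limit point
$\sigma$ with finite entropy and $Q(\sigma)=0$, which is a midpoint of $\mu_0$ and $\mu_1$
in $D(\entv)$. Repeated bisection and completeness give a geodesic $(\e_s)_\sharp\ppi$
from $\mu_0$ to $\mu_1$ in $\probt{X,\mm}$. For bounded $F\ge0$ with $\int F\,\d\ppi=1$,
the measure $F\ppi$ is again an optimal geodesic plan. It induces a geodesic of
$\probt{X,\mm}$ with endpoints in $D(\entv)$, which therefore satisfies \eqref{eq:cd}. So
the space is strong $CD(K,\infty)$. By Proposition~\ref{prop:evi}(c) and the uniqueness in
Theorem~\ref{thm:ident}, $\sfS_t$ extends $\heatw_t$.

We turn to additivity. Let $(\mu^0_t)$ and $(\mu^1_t)$ be $\EVI_K$ flows, let
$\lambda_0,\lambda_1>0$ have sum $1$, and set $\eta_t:=\sum_i\lambda_i\mu^i_t$. By the
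convexity of $W_2^2$ and of $\entv$, the curve $(\eta_t)$ is continuous, and on
$(0,\infty)$ it is locally absolutely continuous with values in $D(\entv)$. Since $\EVI_K$
flows are unique, it suffices to check \eqref{eq:evi} for $(\eta_t)$.

Fix $\nu\in D(\entv)$ and a time $s>0$ at which $W_2^2(\eta_\cdot,\nu)$ is differentiable.
Split an optimal plan $\ggamma$ from $\eta_s$ to $\nu$ as $\sum_i\lambda_i\ggamma^i$,
where $\ggamma^i:=\frac{\d\mu^i_s}{\d\eta_s}(x)\,\ggamma$, and let $\nu^i$ be the second
marginal of $\ggamma^i$. Then $\nu=\sum_i\lambda_i\nu^i$ and $\nu^i\in D(\entv)$.
Projection on the second factor gives
$\Ent_\nu(\nu^i)\le\Ent_{\ggamma}(\ggamma^i)=\Ent_{\eta_s}(\mu^i_s)$, so by
\eqref{eq:change}
\begin{equation}\label{eq:mix}
\begin{split}
\sum_i\lambda_i\ent{\nu^i}-\ent\nu&=\sum_i\lambda_i\Ent_\nu(\nu^i)\\
&\le\sum_i\lambda_i\Ent_{\eta_s}(\mu^i_s)=\sum_i\lambda_i\ent{\mu^i_s}-\ent{\eta_s}.
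\end{split}
\end{equation}
We also have $W_2^2(\eta_t,\nu)\le\sum_i\lambda_iW_2^2(\mu^i_t,\nu^i)$ for all $t$, with
equality at $t=s$ by the choice of $\ggamma^i$. Adding the inequalities \eqref{eq:eviint}
for $(\mu^i_t)$ and $\nu^i$ with weights $\lambda_i$, we get for $t>s$
\[
\frac{\e^{K(t-s)}}2W_2^2(\eta_t,\nu)-\frac12W_2^2(\eta_s,\nu)
\le\IK(t-s)\sum_i\lambda_i\big(\ent{\nu^i}-\ent{\mu^i_t}\big).
\]
Divide by $t-s$ and let $t\downarrow s$. The lower semicontinuity of $\entv$ and
\eqref{eq:mix} give \eqref{eq:evi} for $\eta$ at time $s$. Thus \eqref{eq:add} holds on
all of $\probt{X,\mm}$.

\medskip
It remains to prove \eqref{eq:kernel}. Let $\zeta:X\to\R$ be bounded and continuous. By
Proposition~\ref{prop:evi}(b), the function $\zeta_t(x):=\int\zeta\,\d\heatw_t(\delta_x)$
is bounded and continuous on $\supp\mm$. The identity
$\int\zeta\,\d\heatw_t(\mu)=\int\zeta_t\,\d\mu$ holds for finitely supported $\mu$ by
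additivity, hence for all $\mu\in\probt{X,\mm}$ by continuity. For $f\in\DD$ we saw in the
proof of (ii)$\Rightarrow$(iii) that the $\EVI_K$ flow from $f\mm$ is $(\heatl_tf)\mm$.
Therefore
\[
\int\zeta\,\heatl_tf\,\d\mm=\int\zeta_t\,f\,\d\mm .
\]
Both sides are linear and continuous in $f\in L^2$, and the span of $\DD$ is dense. So the
identity holds for every $f\in L^2$, which is \eqref{eq:kernel}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} L.~Ambrosio and N.~Gigli, \emph{A user's guide to optimal transport}, in
Modelling and Optimisation of Flows on Networks, Lecture Notes in Math. 2062, Springer,
2013, 1--155.

\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino and T.~Rajala, \emph{Riemannian Ricci
curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans.
Amer. Math. Soc. 367 (2015), 4661--4701.

\bibitem{AGSbook} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric
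spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AGScpt} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Heat flow and calculus on
metric measure spaces with Ricci curvature bounded below -- the compact case},
arXiv:1205.3288.

\bibitem{AGScalc} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Calculus and heat flow in
metric measure spaces and applications to spaces with Ricci bounds from below}, Invent.
Math. 195 (2014), 289--391.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with
Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490;
arXiv:1109.0222.

\bibitem{AMS} L.~Ambrosio, A.~Mondino and G.~Savar\'e, \emph{Nonlinear diffusion equations
and curvature conditions in metric measure spaces}, Mem. Amer. Math. Soc. 262 (2019),
no.~1270.

\bibitem{ANRV} L.~Ambrosio, F.~Nobili, F.~Renzi and F.~Vitillaro, \emph{Stability of local
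Riemannian Ricci curvature lower bounds}, arXiv:2607.27008.

\bibitem{Brezis} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry},
Amer. Math. Soc., 2001.

\bibitem{DS} S.~Daneri and G.~Savar\'e, \emph{Eulerian calculus for the displacement
convexity in the Wasserstein distance}, SIAM J. Math. Anal. 40 (2008), 1104--1122.

\bibitem{EKS} M.~Erbar, K.~Kuwada and K.-T.~Sturm, \emph{On the equivalence of the
entropic curvature-dimension condition and Bochner's inequality on metric measure spaces},
Invent. Math. 201 (2015), 993--1071.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric
Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Gigli10} N.~Gigli, \emph{On the heat flow on metric measure spaces: existence,
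uniqueness and stability}, Calc. Var. Partial Differential Equations 39 (2010), 101--120.

\bibitem{Gigli23} N.~Gigli, \emph{De Giorgi and Gromov working together},
arXiv:2306.14604.

\bibitem{Lisini} S.~Lisini, \emph{Characterization of absolutely continuous curves in
Wasserstein spaces}, Calc. Var. Partial Differential Equations 28 (2007), 85--120.

\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via
optimal transport}, Ann. of Math. 169 (2009), 903--991.

\bibitem{MS} M.~Muratori and G.~Savar\'e, \emph{Gradient flows and Evolution Variational
Inequalities in metric spaces. I: Structural properties}, J. Funct. Anal. 278 (2020),
108347.

\bibitem{Rajala} T.~Rajala, \emph{Interpolated measures with bounded density in metric
spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263
(2012), 896--924.

\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta
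Math. 196 (2006), 65--131.

\bibitem{Villani} C.~Villani, \emph{Optimal transport. Old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
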